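\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1in]{geometry}
\usepackage[authoryear,round]{natbib}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{fact}{Fact}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Discord and Harmony by Completing the Square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Agents in a network balance conforming to their neighbors against following
their own ideal points, and a planner spends a budget moving those ideal points
to raise or lower welfare. Galeotti, Golub, Goyal, and Rao showed that, relative
to the status quo, the optimal intervention is larger in principal components
with lower eigenvalues. We give a short, self-contained proof of their theorem.
The equilibrium welfare loss is a difference of two squared norms, which ranks
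the components at sight. Completing a square then solves the benevolent and the
malevolent problem together, with no Karush--Kuhn--Tucker theorem and no
selection among stationary points. The same lines show that the optimum is
unique, allow repeated eigenvalues, and remove the genericity hypothesis for
the benevolent planner.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that each member of a community has a favorite action, but also
dislikes acting differently from her neighbors. A planner with limited
resources can shift the favorite actions. She may be a manager who wants a team
to work smoothly, or an adversary who wants it to quarrel. Where should she
spend?

\citet*{GGGR21}, henceforth GGGR, answer this question in terms of the
eigenvectors, or \emph{principal components}, of the network. Their main result
(their Theorem~1) says that each component of the optimal intervention is a
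multiple of the same component of the status quo, and that the size of the
multiple falls as the eigenvalue rises. Both planners therefore attend most to
the patterns in which neighbors disagree.

The existing proof starts from an unknown optimum and deduces its form. It
shows that the budget binds, invokes the Karush--Kuhn--Tucker conditions, and
checks that they can be solved without dividing by zero. The adversary's
problem is not concave, so these conditions can have solutions that are not
optimal. A further argument, imported from \citet*{GGG20}, determines the signs
at the optimum. Separately, one needs the monotonicity of a rational function
that comes from expanding welfare in the eigenbasis.

We avoid these steps. First, we substitute the best-response condition into
welfare \emph{before} solving for equilibrium. This leaves a difference of two
squared norms, from which the required monotonicity can be read off. Second, we
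construct the optimum directly. If the planner pays a high enough price per
unit of spending, her net payoff is a constant minus a sum of squares, whichever
her goal. We then adjust the price until she spends exactly her budget. Once
the game is diagonalized, the only theorem used is the intermediate value
theorem.

\subsection{Related work}

The theorem we prove belongs to GGGR. The principal component approach to
interventions is due to \citet*{GGG20}, whose Theorem~1 has a multiplier and a
budget equation of the same form as ours, for a different class of games.
Related formulas appear in \citet[Lemma~2]{KZ23} and \citet[Lemma~10]{KN25}.
The latter assumes, as we do for the adversary, that the status quo has a
nonzero projection on an extreme eigenspace.

Both of our ingredients come from other literatures. The welfare identity in
Fact~\ref{fact:welfare} is, after rescaling, the \emph{conservation law of
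conflict} that \citet*{CLD18} found for the Friedkin--Johnsen opinion model;
see also \citet[Claim~2.2]{CM19}. That a maximizer of a priced objective is
optimal for the budget it uses is the sufficiency principle of
\citet{Everett63}. For a quadratic objective on a ball, this is the easy half
of the characterization of trust-region steps in \citet{Gay81} and
\citet{MS83}; the spectral treatment of such problems goes back at least to
\citet{FG65}. We claim no novelty for either ingredient. Our contribution is to
observe that together they give the whole theorem, so that the harder, necessary
half of that characterization is never needed. We prove both below.

\section{Model, Equilibrium Facts, and Notation}

This section sets out the model of GGGR and computes equilibrium welfare.

\subsection{Coordination game}

There are $n\geq 2$ agents, linked by a network $\bm G=(g_{ij})$. Agent $i$ has
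a favorite action $f_i\in\mathbb R$, chooses $a_i\in\mathbb R$, and receives
\[
V_i(\bm a)=-\beta\sum_j g_{ij}(a_i-a_j)^2-(1-\beta)(a_i-f_i)^2,
\]
where $0<\beta<1$. Welfare is $V(\bm a)=\sum_i V_i(\bm a)$. Inner products and
norms are Euclidean.

\begin{assumption}\label{asm:G}
The matrix $\bm G$ is symmetric and nonnegative, its rows sum to one, and
$\bm G\neq\bm I$.
\end{assumption}

We maintain this throughout. The eigenvalues of $\bm G$ can then be listed as
$1=\lambda_1\geq\dots\geq\lambda_n\geq-1$, with $\lambda_n<1$.

\subsection{Nash equilibrium: An identity for welfare}

Since $V_i$ is strictly concave in $a_i$, a profile $\bm a$ is an equilibrium
exactly when it satisfies the agents' first-order conditions,
\begin{equation}\label{eq:br}
\beta(\bm a-\bm G\bm a)=(1-\beta)(\bm f-\bm a).
\end{equation}
The only solution is $\bm a^*=(1-\beta)(\bm I-\beta\bm G)^{-1}\bm f$.

\begin{fact}\label{fact:welfare}
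Equilibrium welfare is
$V(\bm a^*)=-(1-\beta)\left(\|\bm f\|^2-\|\bm a^*\|^2\right)$.
\end{fact}

\begin{proof}
Write $\bm a=\bm a^*$. The rows and columns of $\bm G$ sum to one, so
$\sum_{i,j}g_{ij}(a_i-a_j)^2=2\la\bm a,\bm a-\bm G\bm a\ra$. By \eqref{eq:br},
\[
-V(\bm a)=(1-\beta)\left[2\la\bm a,\bm f-\bm a\ra+\|\bm f-\bm a\|^2\right]
=(1-\beta)\la\bm f+\bm a,\bm f-\bm a\ra. \qedhere
\]
\end{proof}

\subsection{The planner's problem}

An intervention $\bm\delta\in\mathbb R^n$ moves the favorite actions from a
status quo $\hat{\bm f}$ to $\bm f=\hat{\bm f}+\bm\delta$. Let $V^*(\bm\delta)$
be the resulting equilibrium welfare. Given a budget $C>0$, the planner solves
\begin{equation}\label{eq:planner}
\max_{\bm\delta}\ \gamma V^*(\bm\delta)
\qquad\text{s.t.}\qquad \|\bm\delta\|^2\leq C,
\end{equation}
with $\gamma=1$ if she is benevolent and $\gamma=-1$ if she is
malevolent.\footnote{The model of GGGR nominally allows $\beta=0$ and $C=0$, but
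their theorem implicitly excludes both. If $\beta=0$, welfare is identically
zero and every feasible intervention is optimal. If $C=0$, the intervention is
zero and its cosine similarities are undefined.}

\subsection{Principal components: Similarities and welfare weights}

Fix an orthonormal basis $\bm u^1,\dots,\bm u^n$ with
$\bm G\bm u^\ell=\lambda_\ell\bm u^\ell$, and write
$\underline z_\ell=\la\bm z,\bm u^\ell\ra$. The \emph{cosine similarity} of a
nonzero vector $\bm z$ to $\bm u^\ell$ is
$\rho(\bm z,\bm u^\ell)=\underline z_\ell/\|\bm z\|$.

In this basis
$\underline a^*_\ell=\frac{1-\beta}{1-\beta\lambda_\ell}\,\underline f_\ell$, so
Fact~\ref{fact:welfare} reads
\begin{equation}\label{eq:w}
V(\bm a^*)=-\sum_{\ell}w(\lambda_\ell)\,\underline f_\ell^{\,2},
\qquad
w(\lambda)=(1-\beta)\left[1-\left(\frac{1-\beta}{1-\beta\lambda}\right)^{2}\right].
\end{equation}
On $[-1,1]$ the inner fraction is positive and rises strictly to $1$. Hence
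\emph{$w$ is strictly decreasing there, with $w(1)=0$.}

\section{Optimal Interventions: One Argument for Two Planners}

We can now prove the theorem. We then compare the argument with the original.

\subsection{The monotonicity theorem}

\begin{theorem}[Characterization of Optimal Interventions]\label{thm:main}
Suppose that either
\begin{enumerate}
\item[(a)] $\gamma=-1$, and $\hat{\bm f}$ is not orthogonal to the eigenspace
of $\lambda_n$; or
\item[(b)] $\gamma=1$, and no feasible intervention achieves $V^*(\bm\delta)=0$.
\end{enumerate}
Then \eqref{eq:planner} has a unique solution $\bm\delta^*$, and for every
$\ell$,
\begin{equation}\label{eq:main}
\rho(\bm\delta^*,\bm u^\ell)=\rho(\hat{\bm f},\bm u^\ell)\cdot m(\lambda_\ell),
\end{equation}
where $m$ is a function such that $|m|$ is strictly decreasing on
$[\lambda_n,1]$.
\end{theorem}

The condition on $\hat{\bm f}$ in (a) fails only on a proper subspace, so it
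holds generically. Thus Theorem~\ref{thm:main} contains Theorem~1 of GGGR.

\begin{proof}
Write $w_\ell=w(\lambda_\ell)$ and $b_\ell=\la\hat{\bm f},\bm u^\ell\ra$. Let
$\mu_0=w_n$ in case (a) and $\mu_0=0$ in case (b). Every price $\mu>\mu_0$ is
positive and satisfies $\mu+\gamma w(\lambda)>0$ on $[\lambda_n,1]$. For such
$\mu$, define the intervention $\bm d(\mu)$ by
\begin{equation}\label{eq:d}
\underline d_\ell(\mu)=-\frac{\gamma w_\ell}{\mu+\gamma w_\ell}\,b_\ell .
\end{equation}
Using \eqref{eq:w} and completing the square,
\begin{equation}\label{eq:square}
\begin{aligned}
\gamma V^*(\bm\delta)-\mu\|\bm\delta\|^2
&=-\sum_\ell\left[\gamma w_\ell(b_\ell+\underline\delta_\ell)^2
+\mu\,\underline\delta_\ell^{\,2}\right]\\
&=K_\mu-\sum_\ell(\mu+\gamma w_\ell)
\bigl(\underline\delta_\ell-\underline d_\ell(\mu)\bigr)^2,
\end{aligned}
\end{equation}
where $K_\mu$ does not depend on $\bm\delta$. So $\bm d(\mu)$ is the unique
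maximizer of the left side on $\mathbb R^n$.

The cost $\|\bm d(\mu)\|^2$ is continuous in $\mu$ and tends to $0$ as
$\mu\to\infty$. It exceeds $C$ when $\mu$ is close to $\mu_0$. Indeed, in case
(a) it tends to infinity as $\mu\downarrow\mu_0$, because $b_\ell\neq0$ for some
$\ell$ with $w_\ell=w_n$. In case (b), $\bm d(\mu)$ tends to an intervention that
cancels every $b_\ell$ with $w_\ell>0$; this achieves $V^*=0$, and so costs more
than $C$. By the intermediate value theorem we can fix $\mu>\mu_0$ such that
$\bm\delta^*=\bm d(\mu)$ costs exactly $C$. For any other feasible $\bm\delta$,
\eqref{eq:square} gives
\[
\gamma V^*(\bm\delta^*)-\gamma V^*(\bm\delta)
>\mu\left(C-\|\bm\delta\|^2\right)\geq0,
\]
so $\bm\delta^*$ is the unique optimum.

Finally, $\hat{\bm f}\neq\bm0$ in both cases, and dividing \eqref{eq:d} by
$\|\bm\delta^*\|=\sqrt C$ gives \eqref{eq:main} with
\begin{equation}\label{eq:m}
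m(\lambda)=-\gamma\,\frac{\|\hat{\bm f}\|}{\sqrt C}\cdot
\frac{w(\lambda)}{\mu+\gamma w(\lambda)} .
\end{equation}
The last fraction is zero at $\lambda=1$. On $[\lambda_n,1)$ it is positive, and
its reciprocal $\gamma+\mu/w(\lambda)$ is strictly increasing. Hence $|m|$ is
strictly decreasing.
\end{proof}

\subsection{Interpretation and comparison}

Fact~\ref{fact:welfare} explains the ranking. The welfare loss is proportional
to the variation in favorite actions that fails to show up in behavior. The
lower the eigenvalue of a component, the more of it agents suppress in order to
coordinate, and the more a planner gains by changing it. By \eqref{eq:d}, the
benevolent planner shrinks each welfare-relevant component of the status quo,
and the malevolent planner stretches it.

The proof saves work in three places. First, $-w$ equals the function
\[
\zeta(\lambda)=-\beta(1-\beta)
\frac{(1-\lambda)[2-\beta(1+\lambda)]}{(1-\beta\lambda)^2}
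\]
of GGGR's Lemma~A.1. They obtain it by expanding a quadratic form in
$(\bm I-\beta\bm G)^{-1}$, and its monotonicity takes a further calculation.
Fact~\ref{fact:welfare} replaces both steps.

Second, we never reason about an unknown optimum. The delicate point in doing
so is to show that all the denominators $\mu+\gamma w_\ell$ are positive,
without which the adversary's multipliers need not be monotone. This is the job
of the imported sign argument.\footnote{GGGR print the denominator as
$\mu+\gamma\zeta(\lambda_\ell)$. Their first-order condition gives
$\mu-\gamma\zeta(\lambda_\ell)$, in agreement with \eqref{eq:d}. The statement
of their theorem is unaffected.} Here the denominators are positive because we
consider no other prices. Existence, uniqueness, and the binding budget come
with the construction and need no separate proofs.

Third, we do not change variables to the proportional adjustments
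$\underline\delta_\ell/b_\ell$. So we have no need for every $b_\ell$ to be
nonzero.

\section{Scope: Repeated Eigenvalues and Nongeneric Status Quos}

GGGR assume that the eigenvalues of $\bm G$ are distinct. We used only
$\bm G\neq\bm I$, so Theorem~\ref{thm:main} also covers networks such as the
circle, their leading illustration. For the benevolent planner it requires no
genericity. For the malevolent planner, the condition in (a) is exactly what is
needed for the conclusion to hold at every budget.

\begin{proposition}[Necessity of the Genericity Condition]
Let $\gamma=-1$, and let $\hat{\bm f}\neq\bm0$ be orthogonal to the eigenspace
$E$ of $\lambda_n$. If $C$ is large enough, then no optimal intervention
satisfies \eqref{eq:main} for all $\ell\geq2$, whatever the function $m$.
\end{proposition}

\begin{proof}
A feasible $\bm\delta$ satisfying these equations is orthogonal to $E$, and
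hence so is $\hat{\bm f}+\bm\delta$. By \eqref{eq:w}, the welfare loss
$-V^*(\bm\delta)$ is at most $w'(\|\hat{\bm f}\|+\sqrt C)^2$, where
$w'=\max\{w(\lambda_\ell):\lambda_\ell>\lambda_n\}<w(\lambda_n)$. The feasible
intervention $\sqrt C\,\bm u^n$ causes a loss of at least $w(\lambda_n)C$, which
is greater for large $C$.
\end{proof}

\section{Conclusion}

The ordering that GGGR discovered rests on two identities. One expresses the
welfare loss as the variation that coordination suppresses, and so ranks the
principal components. The other expresses the planner's priced objective as a
constant minus a sum of squares, and so passes that ranking to her
intervention. Her goal determines the range of prices to be searched, and the
rest of the argument is the same for discord as for harmony.

\end{document}
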